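\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calH}{\mathcal H}
\newcommand{\M}{\mathsf M}
\newcommand{\G}{\mathsf G}
\newcommand{\T}{\mathsf T}
\newcommand{\st}{\mathord{*}}
\newcommand{\defi}[1]{\textbf{#1}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\title{The least area of isospectral and nonisometric hyperbolic 2-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the least area of a pair of closed hyperbolic $2$-orbifolds that are Laplace isospectral but not isometric is $\pi$. No hypothesis of arithmeticity, maximality or orientability is made. We also give an orientable arithmetic pair of area $44\pi/15$.
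\end{abstract}

\maketitle

\subsection*{Introduction}

Two closed Riemannian orbifolds are \defi{isospectral} if their Laplace operators on functions have the same eigenvalues, counted with multiplicity. Kac's question \cite{Kac} asks whether this forces an isometry. For hyperbolic surfaces it does not, by the constructions of Vign\'eras \cite{Vigneras} and Sunada \cite{Sunada}. Since the area is determined by the spectrum, one may ask how small an \defi{isospectral-nonisometric pair} of hyperbolic $2$-orbifolds can be. See Lauret and Linowitz \cite{LL} for a survey of problems of this kind, and Bartel and Page \cite{BP} for dimension $3$.

Linowitz and Voight \cite[Theorem A]{LV} proved that the least area is $23\pi/6$ for maximal arithmetic Fuchsian groups. Outside that class, Doyle and Rossetti \cite{DR} found two isospectral hexagons with mirror boundary, of area $7\pi/4$, which have been put forward as the simplest example \cite[\S 3]{Doyle}. Their orientation covers form an arithmetic pair of area $7\pi/2$, and it is asked in \cite[\S 3]{LV} whether any arithmetic Fuchsian pair is smaller. In the other direction, Buser, Flach and Semmler \cite{BFS} proved spectral rigidity in signature $(0;2,2,3,3)$, where a pair of area $2\pi/3$ had once been claimed.

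\subsection*{Results}

Throughout, an \defi{orbifold} is a closed connected hyperbolic $2$-orbifold $X=\Gamma\backslash\calH$. It may be nonorientable and may have mirrors.

\begin{thma}
The minimal area of an isospectral-nonisometric pair of orbifolds is $\pi$. That is, isospectral orbifolds of area less than $\pi$ are isometric, and there is an isospectral-nonisometric pair of area $\pi$.
\end{thma}

The pair of area $\pi$ is arithmetic, and is easily obtained from known constructions. The substance of the theorem is the matching lower bound, which concerns infinitely many topological types and moduli spaces of dimension up to two. Our pair of area $\pi$ has mirrors. For orientable orbifolds we have the following result, which answers the question from \cite{LV} quoted above.

\begin{thmb}
There is an isospectral-nonisometric pair associated to arithmetic Fuchsian groups of signature $(0;2,2,2,2,3,5)$, of area $44\pi/15$.
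\end{thmb}

Thus the least area of an orientable pair lies between $\pi$ and $44\pi/15$. We do not determine it, nor do we classify the pairs of area $\pi$.

\subsection*{Summary}

We start from the description of the spectrum by closed geodesics in \cite{DR}. As in the work of Haas \cite{Haas} and Buser and Semmler \cite{BS} on one-holed tori, we recognize a short geodesic, discard the geodesics in the part that it cuts off, and repeat. Mirrors add two difficulties: geodesics along them can be traded for interior ones, and the corners can be arranged in several ways. We control the first by an integrality argument and the second by a trace formula for the length of the mirror.

Section 1 sets up these tools, and Section 2 gives the examples. Sections 3--5 prove the lower bound. No computer calculation is needed.

\section{Axes and mirrors}

We use Conway's symbols: $p_1p_2\cdots\st q_1q_2\cdots$ is a disc with cone points of orders $p_i$ and a mirror boundary with corners $\pi/q_j$, and $\times$ is a cross-cap. We write $L$ for the total length of the mirrors, and $X^+$ for $X$ or its orientation cover, according as $X$ is orientable or not.

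\subsection*{What the spectrum determines}

\begin{thm}[{Doyle--Rossetti \cite[Theorem 1]{DR}}]\label{thm:DR}
The spectrum of an orbifold determines, and is determined by, the following: the area; the length $L$; the number of cone points of each order, a corner counting as half a cone point; and the number of closed geodesics of each length and orientability class. Here a geodesic along a mirror is half orientation-preserving and half orientation-reversing, and a $j$-fold iterate counts $1/j$.
\end{thm}

So if $X,X'$ are isospectral, then both or neither are orientable, and $X^+,X'^+$ are isospectral with the same signature.

An \defi{axis} of $X$ is a $\Gamma$-orbit of lines in $\calH$ with infinite stabilizer. Its \defi{size} $h$ is half the least positive translation length in the stabilizer, glide reflections included. It has type $\M$ if it is the mirror of a reflection in $\Gamma$. Otherwise it has type $\G$ or $\T$, according as the stabilizer does or does not contain a glide reflection. Its \defi{weight} is $1$ if the stabilizer reverses its direction and $2$ if not. \emph{Axes are always counted with weight.} We often name an axis by the number $\cosh h$ (Latin letters) or $\sinh h$ (Greek letters).

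The corners of even order cut the mirrors into \defi{chains}; a mirror circle of length $2h$ without such corners counts as two chains of length $h$. The chains of length $h$ are the $\M$-axes of size $h$.

\begin{lem}\label{lem:trade}
Let $X,X'$ be isospectral.
\begin{enumerate}
\item[(a)] They have the same number of axes of each size.
\item[(b)] Suppose that $h$ is the least size at which the numbers of axes of some type differ. Then, for some $k\geq1$, one orbifold has $2k$ more $\M$-axes of size $h$, and the other has $k$ more $\G$-axes and $k$ more $\T$-axes of size $h$. We call this a \defi{trade} at $h$.
\item[(c)] For each $h$, the chains with length in $2^{\Z}h$ have the same total length in $X$ and $X'$. If both have one chain, or both have two, there is no trade.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta_\M,\delta_\G,\delta_\T$ be the differences of the counts. By Theorem \ref{thm:DR}, for all $h$,
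\[ \sum_{j\ge1}\frac{(\delta_\M+\delta_\G+\delta_\T)(h/j)}{j}=0,\qquad \sum_{j\text{ odd}}\frac{2\delta_\G(h/j)}{j}+\sum_{j\geq1}\frac{\delta_\M(h/j)}{j}=0. \]
Induction on the size gives $\delta_\M+\delta_\G+\delta_\T=0$ and
\[ 2\delta_\G(h)+\sum_{i\geq0}2^{-i}\delta_\M(h/2^i)=0. \]
This proves (a) and (b). Replace $h$ by $2^nh$ with $n$ large. The last sum is then an integer, and it is $2^{-n}$ times a constant, so it vanishes. This proves (c), since two powers of $2$ are determined by their sum.
\end{proof}

If $X$ and $X'$ contain isometric parts with geodesic boundary, we may \defi{discard} the axes lying in those parts. Statements (a) and (b) hold for the axes that remain.

\subsection*{Billiards}

Let $X$ be a disc with mirror boundary. Unfolding its cone points gives a convex polygon $\Pi$ without obtuse angles, possibly with infinitely many sides, and a group $\Gamma_0$ with $X=\Gamma_0\backslash\Pi$. The \defi{cosine} of two sides is the cosine of their angle if they are adjacent, and $\cosh$ of their distance otherwise.

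An axis of size $h$ folds to a billiard path of length $2h$ from a point $o$ to $\eta o$, where $\eta\in\Gamma_0$ is its \defi{holonomy}. Suppose that the path meets, in order and possibly among others, the sides with reflections $r_1,\dots,r_k$. Unfolding at these points only, we see that $2h$ is at least the translation length of $r_1\cdots r_k\eta$, with equality only for the axis of that element. If $\eta=1$, the path meets two nonadjacent sides, and $\cosh h$ is at least their cosine. If $\eta=1$ and it meets three sides with cosines $a,b,c$, then
\begin{equation}\label{eq:triple}
\sinh^2h\geq\Delta(a,b,c):=a^2+b^2+c^2+2abc-1.
\end{equation}
Equality holds for the Fagnano orbit of the three sides.

The \defi{orthogeodesic} $x$ of a side is the common perpendicular of its two neighbours. The part of $\Pi$ that it cuts off is its \defi{cap}, written $(a,b)$, where $a,b$ are the cosines at the ends of the side. If $a=b=0$, then $x$ is the side itself, an $\M$-axis. Otherwise $x$ is a $\T$-axis of weight $1$, and the Fagnano orbit of the cap is a $\G$-axis, the \defi{cap glide}. It has $\sinh^2h=\Delta(a,b,x)$, and has weight $1$ if $ab=0$. All further axes in the cap are longer than the cap glide. To \defi{flip} along $x$ is to reglue the cap the other way round; this preserves $L$.

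\begin{lem}\label{lem:cap}
In a cap $(0,\frac12)$, every $\G$-axis except the cap glide has $\sinh h>x$.
\end{lem}

\begin{proof}
Let $r$ be the reflection in the middle side, and $t$ the product of the other two reflections. The group is $S_3*_{\langle r\rangle}(\Z/2\Z)^2$, so every element of infinite order is conjugate to a positive word in $t$ and $f=tr$. Comparing traces, we may take $r=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $t=\left(\begin{smallmatrix}x&\mu\\ \nu&x\end{smallmatrix}\right)$, with $\mu,\nu>0$ and $\mu+\nu=\sqrt{4x^2-3}>1$. Deleting a letter $t$ cannot increase the trace. So a word other than $f$ with an odd number of letters $f$ has trace at least $\min(\tr(tf),\tr(f^3))=2x(\mu+\nu)>2x$.
\end{proof}

\subsection*{The length of the mirror}

Consider a mirror circle with $k$ sides and angles $\theta_j$. Represent the reflection in side $j$ by the matrix $e_j$ which is $\operatorname{diag}(1,-1)$ in a frame moving along that side. Running along a side of length $\ell$ and turning the corner multiplies the frame by $\operatorname{diag}(e^{\ell/2},e^{-\ell/2})$ and by a rotation with diagonal entries $\sin(\theta_j/2)$. If $\eta\in\operatorname{SL}_2(\mathbb R)$ is the total holonomy, it follows that
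\begin{equation}\label{eq:trace}
\tr\bigl((1\pm e_1)\cdots(1\pm e_k)\eta\bigr)=2^ke^{\pm L/2}\prod_j\sin(\theta_j/2).
\end{equation}
Here $-\frac12\tr(e_ie_j)$ is the cosine of sides $i$ and $j$. We have $\eta=-1$ for a polygon, and $\tr\eta=2\cos(\pi/p)$ around a single cone point of order $p$. If a corner is replaced by a common perpendicular of length $d$, not counted in $L$, the two diagonal entries $\sin(\theta_j/2)$ become $\pm\sinh(d/2)$.

For $k=1$, let the closed geodesic parallel to the mirror have length $2\tau$ and lie at distance $e$ from it. Lambert quadrilaterals give
\begin{equation}\label{eq:mono}
\sin(\theta/2)\cosh(L/2)=\cosh\tau,\qquad \sinh e\sinh\tau=\cos(\theta/2).
\end{equation}

\subsection*{Pieces}

A \defi{piece} consists of four consecutive sides of $\Pi$, closed up if necessary by the common perpendicular of the first and last. Its \defi{corners} are the cosines $a,b,c,d$ of cyclically consecutive sides, so one of them may exceed $1$. Its \defi{diagonals} $x,y$ are the cosines of opposite sides. Each diagonal splits the corners into two pairs: say $x$ has pairing $ab|cd$ and $y$ has pairing $ad|bc$. The \defi{values} of the three pairings are
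\[ A=ab+cd,\qquad C=ad+bc,\qquad B=ac+bd. \]
The Gram determinant of the four sides vanishes, which says that
\begin{equation}\label{eq:piece}
(x^2-1)(y^2-1)=a^2+b^2+c^2+d^2+4abcd+2Ax+2Cy+B(2xy-B).
\end{equation}
Cutting along $x$ shows that $y$ is the larger root:
\[ (x^2-1)y=\sqrt{\Delta(a,b,x)\Delta(c,d,x)}+Bx+C. \]
In particular $xy>B$. A flip along $x$ exchanges $B$ and $C$, and sends
\begin{equation}\label{eq:flip}
y\longmapsto y+\frac{C-B}{x+1}.
\end{equation}
It is an isometry if $B=C$, since $B-C=(a-b)(c-d)$. By \eqref{eq:trace}, for given corners the \defi{perimeter} (the total length of the four sides) is an increasing function of $(x+1)(y+1)-B$. For a true quadrilateral, with $z=xy-B$,
\begin{equation}\label{eq:quad}
8\cosh(L/2)\prod_j\sin(\theta_j/2)=x+y+z+a+b+c+d-1.
\end{equation}

\begin{lem}\label{lem:piece}
Let two pieces have the same corners, in some order, and diagonals $x,y$ and $x,y'$. Let $A,A'$ be the values of the pairings of $x$.
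\begin{enumerate}
\item[(a)] Suppose that the perimeters agree and $x\leq y,y'$. Then either the pieces differ by at most a flip along a diagonal equal to $x$, or the following \defi{exceptional case} holds: the three values are distinct, $y$ and $y'$ both have the pairing of least value $B$, and
\[ y=x+\frac{A'-B}{x+1},\qquad y'=x+\frac{A-B}{x+1},\qquad A\neq A'. \]
\item[(b)] If some corner exceeds $x^2-1$ and $A>A'$, the first piece has the smaller perimeter.
\end{enumerate}
\end{lem}

\begin{proof}
If $A=A'$, the pieces differ by at most a flip along $x$. Otherwise flip them along $x$ so that in both the remaining pairing, of value $B$, belongs to neither diagonal. The right sides of their equations \eqref{eq:piece}, as functions of $y$, then differ by $2(A-A')(y-x)$.

In (a), the new second diagonals agree, so they equal $x$, and the flipped pieces are isometric. If one of the original pieces is isometric to these, we are in the first case. If not, \eqref{eq:flip} and $x\le y,y'$ give the exceptional case. In (b), equation \eqref{eq:piece} forces the second diagonals to exceed $x$. So that of the first piece lies between the roots of the equation of the second, and is the smaller of the two.
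\end{proof}

\section{Isospectral but not isometric 2-orbifolds: examples}\label{sec:ex}

Both examples use Sunada's theorem in its orbifold form \cite{Sunada,Berard}: if two transitive actions of a cocompact discrete group of isometries of $\calH$ on finite sets have isomorphic linear representations, then the quotients by the point stabilizers are isospectral. The triangle groups $(2,4,8)$ and $(2,5,6)$ that we use are arithmetic \cite{Takeuchi}.

\subsection*{A pair of area $\pi$}

The reflection group
\[ \Lambda=\langle r,s,t\mid r^2=s^2=t^2=(rt)^2=(rs)^4=(st)^8=1\rangle \]
has coarea $\pi/8$. It maps onto the affine group of $\Z/8\Z$ by $r(x)=5x$, $s(x)=1-x$, $t(x)=-x$. The subgroups
\[ H=\{x,3x,5x,7x\},\qquad H'=\{x,3x+4,5x+4,7x\} \]
have index $8$, and their corresponding elements are conjugate by translations. So their preimages $\Gamma,\Gamma'$ in $\Lambda$ give isospectral orbifolds of area $\pi$.

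The first has a corner, since $r,t\in\Gamma$. The three vertex groups of $\Lambda$ map injectively, so a corner of the second would make $H'$ conjugate into the image of one of them. But $\langle r,t\rangle$ maps to $H$, which has a fixed point, whereas $H'$ has none. Every noncyclic subgroup of order $4$ in the images of $\langle r,s\rangle$ and $\langle s,t\rangle$ contains the central element $x+4$, which is not in $H'$. So the orbifolds are not isometric.

The subgroups $H,H'$ are those of Gerst \cite{Gerst}, used for surfaces by Buser \cite{Buser}. The example is also a hyperbolic instance of the Dirichlet--Neumann isospectrality of Jakobson, Levitin, Nadirashvili and Polterovich \cite[\S 3.2]{JLNP}.

\subsection*{An orientable pair of area $44\pi/15$}

We use the two classical actions of $\operatorname{PSL}_2(\mathbb F_{11})$ of degree $11$, which also underlie Conway's transplantable pairs of size $11$ \cite{Doyle}.

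\begin{proof}[Proof of Theorem B]
The blocks $N_i=\{2,6,7,8,10\}+i$ form a symmetric design on $\Z/11\Z$. Its incidence matrix is invertible, so the actions of its automorphisms on points and on blocks are linearly isomorphic. Consider the automorphisms $a$ and $b:x\mapsto3x+3$. On the indices of blocks, $b$ acts by the same formula, and we have
\[ \begin{array}{c|c|c} & a & ba\\ \hline
\text{points} & (2\ 10)(3\ 4)(5\ 9)(6\ 7) & (0\ 3\ 4\ 1\ 6\ 2)(7\ 10\ 9)(5\ 8)\\
\text{blocks} & (1\ 9)(2\ 6)(4\ 5)(7\ 8) & (0\ 3\ 1\ 8\ 2\ 10)(4\ 7\ 5)(6\ 9)
\end{array} \]
The element $b$ has order $5$ and fixes only $4$. We obtain two transitive actions of the triangle group $(2,5,6)$, which has coarea $4\pi/15$. Let $\Gamma,\Gamma'$ be the stabilizers of the point $4$ and of the block $N_4$. The quotients are isospectral, and the cycle types give the signature $(0;2,2,2,2,3,5)$.

Tile $\calH$ by regular pentagons with angles $\pi/3$, with $b$ rotating about the centre $o$ of a tile. The inradius is $r=0.93\ldots$ and the circumradius is $R=1.51\ldots$. In an adjacent tile, two sides are tangent to the circumcircle at its vertices, and the two far sides are at distance more than $2r>R$ from $o$. So the only rotation centres within distance $R$ of $o$ are $o$ and the midpoints and vertices of its tile. By the table, the vertices are singular for $\Gamma'$, while neither vertices nor midpoints are singular for $\Gamma$. Hence the unique cone point of order $5$ has another cone point within distance $R$ in just one of the two orbifolds.
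\end{proof}

\section{Rigidity: at most four cone points}

An orientable orbifold of area less than $\pi$ is a sphere with three cone points, or has signature $(0;2,2,p,q)$. If $X$ is nonorientable of area less than $\pi$, then $X^+$ is a torus with one cone point or a sphere with at most five. In this section we treat everything except five cone points.

\subsection*{Spheres with four cone points}

Let $S$ be such a sphere. Call an axis \defi{simple} if it represents a simple closed curve with two cone points on each side; it then has a pairing of the cone points. It is a doubled arc, of weight $1$, if both points on one side have order $2$, and it has weight $2$ otherwise.

\begin{lem}\label{lem:simple}
A nonsimple axis $\delta$ either lies in a disc bounded by a strictly shorter simple axis, or is strictly longer than two different simple axes.
\end{lem}

\begin{proof}
Perturb $\delta$ to a generic closed curve missing the cone points. The faces of this curve are discs, and each edge borders two different faces. No face contains three cone points. If a face contains two, take a curve just inside its boundary.

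Otherwise the four points lie in different faces. Join two faces when their closures meet. This graph is $2$-connected, because the complement of an open face is connected and is the union of the other closed faces. By \cite{LEC}, the vertices of a $2$-connected graph can be ordered, with prescribed first and last vertex, so that every initial segment and every final segment is connected. Split the order so that each part contains two cone points. The common boundary of the two parts is connected, since the sphere is unicoherent, and has even degrees. A noncrossing Euler circuit of it perturbs to a simple closed curve separating the two pairs. This curve can be made to separate any two prescribed cone points, so we get at least two pairings.

As the perturbation tends to zero we may assume that the classes obtained are constant. Their axes are then no longer than $\delta$. If one had the same length, our curves would converge to it, so it would coincide with $\delta$.
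\end{proof}

The simple axes are the vertices of the Farey triangulation, and each triangle, or \defi{triple}, realizes all three pairings. Let $a,b,c,d$ be the numbers $\cos(\pi/p)$ at the cone points. A triple $x,y,z$ determines $S$ and satisfies Fricke's identity \cite[\S 5.2]{Goldman}
\[ 2xyz=x^2+y^2+z^2+2Ax+2Cy+2Bz+a^2+b^2+c^2+d^2+4abcd-1. \]
(The signs are constant on Teichm\"uller space, and for a doubled quadrilateral this is \eqref{eq:piece}.) The adjacent triple $x,y,z'$ gives the other root, so $zz'>\max(x^2,y^2)$. Call a triple \defi{reduced} if no such move lowers an entry; one of least sum is reduced. Moving away from a reduced triple $x\leq y\leq z$, each new entry exceeds its two companions, by induction. So all other simple axes are $\geq z$ and $>y$. (This is the usual descent for Markoff maps; see \cite{MPT}.) In particular, the two shortest simple axes and their pairings determine $S$.

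\begin{prop}\label{prop:sphere}
Let $S,S'$ be isospectral of signature $(0;p,p,q,r)$. Suppose that $p=2$, or that both have a shortest axis with pairing $pp|qr$. Then $S,S'$ are isometric.
\end{prop}

\begin{proof}
By Lemma \ref{lem:simple}, the shortest axes are simple, and so are the shortest ones remaining after we discard the two discs bounded by one of them. The two pairings $pq|pr$ differ only by relabelling, which settles the second case. Let $p=2$. If $q$ or $r$ is $2$, all pairings are alike. Otherwise exactly one member of a triple has weight $1$, so at each of the two steps the parity of the count shows whether the pairing $22|qr$ occurs.
\end{proof}

\subsection*{Nonorientable quotients}

\begin{prop}\label{prop:four}
Let $X,X'$ be nonorientable and isospectral. If $X^+$ is a torus with one cone point or a sphere with at most four, then $X,X'$ are isometric.
\end{prop}

\begin{proof}
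With three cone points, the only ambiguity is between $\st ppq$ and $p\st q$. The mirror of the latter is twice an altitude of the former, so $L$ distinguishes them.

The quotients of the torus are an annulus and a M\"obius band, each with one corner. Each is determined by $\tau$ in \eqref{eq:mono}, and hence by $L$. The M\"obius band has all its mirror in one circle. The annulus has circles of lengths $2\tau<\ell$, and $2\tau,\ell,2\tau+\ell$ cannot all lie in $2^\Z\tau$. So Lemma \ref{lem:trade}(c) distinguishes them.

Suppose there are four cone points. If $L=0$, both orbifolds are $pq\times$. The shortest one-sided loop is simple and avoids the cone points. Its length determines the complementary disc, and so the orbifold. If $L>0$, each orbifold is a quadrilateral, a bigon $p\st qr$ or a disc $pq\st$.

\emph{Two quadrilaterals.} The shortest axis is the smaller diagonal $x$, so Lemma \ref{lem:piece}(a) applies. After a flip, $y$ is the shortest axis outside the two caps of $x$. So $y=y'$, and the flip is an isometry by \eqref{eq:flip}. In the exceptional case, order the corners as $a\leq b<c\leq d$. Then $y,y'>x$ have pairing $ad|bc$, while $x$ has pairing $ab|cd$ in one quadrilateral and $ac|bd$ in the other. The first has an orientation-reversing geodesic with $\sinh^2h=\Delta(a,b,x)$. By \eqref{eq:triple}, the second has none so short.

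\emph{The other cases.} Put $\gamma_p=\cos(\pi/p)$. A reduced triple of $X^+$ is as follows.
\begin{itemize}
\item For a quadrilateral it is $x,y,z$ as in \eqref{eq:quad}.
\item For $pq\st$ it is $x,y,z$, where $y=\cosh(L/2)$ is the mirror, $x$ is the perpendicular arc separating the cone points, and $z=z'>x,y$.
\item For $p\st qr$ it is $x,y,y$. Here $x$ is the shorter of the two perpendicular arcs from a side to itself around the cone point, and $y$ encloses the cone point and a corner. By \eqref{eq:trace}, $2\sin\frac{\pi}{2q}\sin\frac{\pi}{2r}\cosh(L/2)=y+\gamma_p$.
\end{itemize}
In the last two cases $L$ determines the orbifold within its type. Also $x$ has pairing $pp|\cdots$, and the loop around the cone point of order $p$ with one bounce is a $\G$-axis with
\begin{equation}\label{eq:loop}
\sinh^2h=\tfrac12(x-1)+\gamma_p^2.
\end{equation}
For different types, $L=L'$ gives the following relations.
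\begin{enumerate}
\item[(i)] If $X=pq\st$, then $y$ exceeds the middle entry of the triple of $X'$.
\item[(ii)] If $X=p\st qr$ and $X'$ is a quadrilateral, then
\[ x'+y'+z'+\gamma_q+\gamma_r=2(1-\gamma_p)y+1-2\gamma_p^2. \]
\item[(iii)] If $X=p\st qq$ and $X'=q\st pp$ with $p\neq q$, then $(y+\gamma_p)(1-\gamma_p)=(y'+\gamma_q)(1-\gamma_q)$.
\end{enumerate}
Each is impossible if the reduced triples agree. So it suffices to prove $X^+\cong X'^+$. By Proposition \ref{prop:sphere} we may assume that at most one cone point of $X^+$ has order $2$; thus $p\geq3$.

The cover of a bigon has exactly two shortest geodesics if and only if $y<x$. So in (iii), either $y=y'$ is shortest in both covers, or $x=x'$ is, and in both cases $X^+\cong X'^+$. In (i) and (ii), $y$ exceeds the least entry for $X'$, so $x$ is the unique shortest geodesic of $X^+$. If $X'$ is a bigon, then $x'=x$ and Proposition \ref{prop:sphere} applies.

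Finally let $X'$ be a quadrilateral with diagonals $x\leq y'$. If $x$ does not have pairing $pp|\cdots$, both of its caps have $\Delta\geq x^2-1+\gamma_p^2$. By \eqref{eq:piece} we have $y'>\sqrt2$, so the caps of $y'$ have $\Delta\geq y'^2-\frac34>\frac12(y'+1)$. All of these exceed \eqref{eq:loop}, a contradiction. So Proposition \ref{prop:sphere} applies again.
\end{proof}

\section{Rigidity: pentagons}

It remains to treat nonorientable $X$ of area less than $\pi$ such that $X^+$ has five cone points. These are the following.
\begin{equation}\label{eq:table}
\begin{array}{l|l|l}
X^+ & \text{pentagons} & \text{others}\\ \hline
(0;2,2,2,2,n),\ n\geq2 & \st2222n & 2\st22n,\quad 22\st n\\
(0;2,2,2,3,m),\ m=3,4,5 & \st2223m,\quad \st2232m & 2\st23m;\ \text{if $m=3$, also } 3\st222,\ 23\st2
\end{array}
\end{equation}

A pentagon has five orthogeodesics, each crossing two of the others. Two that cross are the diagonals of a piece, one corner of which is the orthogeodesic disjoint from both; we call this \defi{the fifth}. If an $\M$-orthogeodesic $u$ crosses $x$, which has cap $(0,t)$, and the fifth is $f$, then \eqref{eq:piece} reads
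\begin{equation}\label{eq:cross}
(x^2-1)(u^2-1)=f^2+2tfu+t^2.
\end{equation}
Two disjoint orthogeodesics $x,y$ leave one corner $c$ uncut. The three sides that they meet carry a $\G$-axis, the \defi{corner glide}, with $\cosh^2h=x^2+y^2+c^2+2cxy$.

Every triple of sides belongs to a cap or to a corner glide. So by \eqref{eq:triple}, \emph{every axis other than an orthogeodesic is a cap glide or corner glide, or is longer than one}, and the same holds among the axes remaining after we discard caps or pieces. In particular, a trade at or before the first remaining $\G$-axis of either pentagon requires two equal remaining $\M$-orthogeodesics. We use this repeatedly.

\subsection*{Flips}

\begin{lem}\label{lem:single}
Isospectral pentagons from \eqref{eq:table} that differ by a flip are isometric.
\end{lem}

\begin{proof}
Let the cap be $(s,t)$ with $s<t$, and discard the cap and its complement. The shortest remaining axes are among the orthogeodesics of the two sides adjacent to the cap side. Let these sides have far corners $t_1,t_2$. Write $D_i(s)$ or $D_i(t)$ for the orthogeodesic of the $i$th, according to its near corner. By \eqref{eq:flip}, $D_i(s)<D_i(t)$. The pentagons have the pairs $D_1(s),D_2(t)$ and $D_1(t),D_2(s)$, so $D_1(s)=D_2(s)$.

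If $t_1=t_2$, the two sides have equal length. Then the complement of the cap is symmetric and the flip is an isometry. If $t_1\neq t_2$, then $s=0=t_1t_2$, because at most two corners are acute. The unique shortest remaining axis then has type $\M$ in one pentagon and $\T$ in the other, contrary to Lemma \ref{lem:trade}(b).
\end{proof}

We record a consequence. Suppose that two isospectral pentagons share an orthogeodesic $x$ whose cap contains all the acute corners. The complement has corners $x,0,0,0$ and diagonals $u,v$. Then $(u^2-1)(v^2-1)=x^2$, and $L$ determines $(u+1)(v+1)$. So $\{u,v\}$ is known, and the pentagons differ by at most a flip. Thus:
\begin{equation}\label{eq:all}
\text{a common orthogeodesic cutting off all acute corners implies isometry.}
\end{equation}

\begin{prop}\label{prop:Pn}
Isospectral pentagons $\st2222n$ are isometric.
\end{prop}

\begin{proof}
Let $g$ be the least size of a $\G$-axis in either pentagon. The axes shorter than $g$ are orthogeodesics and agree in size and type, and two disjoint $\M$-orthogeodesics determine the pentagon.

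If $n=2$, the two shortest can be chosen disjoint. Indeed, if they cross and are $x\leq y$, then \eqref{eq:cross} gives $y^2-1\geq y$. Applied to the pair whose fifth is $x$, it then shows that both members of that pair equal $x$.

Let $n\geq3$. If some $\T$-axis is shorter than $g$, use \eqref{eq:all}. Otherwise $g$ belongs to the corner glide of the two disjoint $\M$-orthogeodesics of one pentagon, say $X$. If all three $\M$-orthogeodesics are shorter than $g$, then $X,X'$ have a crossing pair of them in common. They then share its fifth, and we use \eqref{eq:all}. If just two are shorter than $g$, they are disjoint in $X'$ too. For otherwise $X'$ has no $\G$-axis and at most one $\M$-axis of size $g$, contrary to Lemma \ref{lem:trade}(b).
\end{proof}

\subsection*{Two acute corners}

For the rest of this section put $a=\frac12\leq b=\cos(\pi/m)$. The pentagon $\st2223m$ has two crossing $\M$-orthogeodesics $u,v$, and three of type $\T$, with caps $(0,a),(0,b),(a,b)$. The pentagon $\st2232m$ has one $\M$-orthogeodesic, two with cap $(0,a)$, and two with cap $(0,b)$. In both, disjoint $\T$-orthogeodesics have caps $(0,a)$ and $(0,b)$.

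\begin{lem}\label{lem:double}
Isospectral pentagons that share disjoint orthogeodesics $x,z$, with caps $(0,a)$ and $(0,b)$ respectively, are isometric.
\end{lem}

\begin{proof}
Both are made from the two caps and a right-angled pentagon with consecutive sides $\sigma_1,x,\sigma_0,z,\sigma_2$. Let $\lambda_0<\lambda_1$ and $\mu_0<\mu_1$ be the legs of the caps, index $1$ being at the acute corner. The four gluings $X_{ij}$ have sides
\[ \sigma_0+\lambda_i+\mu_j,\qquad \sigma_1+\lambda_{1-i},\qquad \sigma_2+\mu_{1-j}. \]
If $\sigma_1=\sigma_0+\mu_0$, then $X_{00}\cong X_{10}$ by symmetry. If $\sigma_2=\sigma_0+\lambda_0$, then $X_{00}\cong X_{01}$. In either case Lemma \ref{lem:single} finishes the proof, so assume that neither holds. Discard the three parts. The remaining orthogeodesics are those of the three sides displayed. Two of them with the same cap are equal only if their sides are. The orthogeodesic of the second side is some $u$, of type $\M$, if $i=1$. By \eqref{eq:flip} it is $u+az/(x+1)$ if $i=0$. The third side behaves likewise.

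Compare $X_{00}$ with $X_{11}$. The second and third orthogeodesics of $X_{00}$ are longer than those of $X_{11}$. So the shortest in $X_{00}$ is the first, which has type $\M$, and it equals an $\M$-orthogeodesic of $X_{11}$. This gives one of the excluded equalities.

Compare $X_{10}$ with $X_{01}$. Let $y$ be the shortest remaining $\T$-orthogeodesic in either. All remaining corner glides have $\cosh^2h>y^2+1$. This is clear if a remaining $\T$-orthogeodesic is involved. For the pair $u,z$ it holds because
\[ u^2+z^2+a^2+2auz>(u+az)^2+1, \]
and the other pair is similar. Each pentagon has only one $\M$-orthogeodesic, so there is no trade up to the first remaining $\G$-axis. Hence $y$ occurs in both. Moreover, it occurs with cap $(0,a)$ in both or in neither, as this is detected by a $\G$-axis with $\cosh^2h=y^2+a^2$. So two of the displayed sides with the same corners are equal.

If $a<b$, this is again an excluded equality. If $a=b$, it may also read $\lambda_1-\lambda_0=\mu_1-\mu_0$ or $\sigma_1+\lambda_1=\sigma_2+\mu_1$. But $x<z$ would give $\lambda_0>\mu_0$, $\lambda_1>\mu_1$ and $\sigma_1>\sigma_2$. It would also give $\lambda_1-\lambda_0<\mu_1-\mu_0$, since $\cosh\lambda_1=(2/\sqrt3)\cosh\lambda_0$. By symmetry $x=z$, and then $X_{10}\cong X_{01}$.
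\end{proof}

\begin{lem}\label{lem:TT}
Two crossing $\T$-orthogeodesics $x\leq y$ cannot both be at most as long as each of the other three.
\end{lem}

\begin{proof}
Suppose they are. The other three include an $\M$-orthogeodesic crossing a $\T$-orthogeodesic, with fifth $x$ or $y$. So \eqref{eq:cross} gives $(y^2-1)^2\leq y^2+2by^2+b^2$, and $y^2<3+2b<4.62$.

The piece with diagonals $x,y$ has a corner $w\geq y$. If the sides of $x$ and $y$ meet at an acute angle, then $B\geq y/2$. So \eqref{eq:piece} gives $(y-1/y)^2\geq(x-1/x)(y-1/y)\geq y+\frac34$, whence $y>2.15$. If they meet at a right angle, then $\{A,C\}=\{aw,bw\}$, and similarly $(y-1/y)^2\geq2+2b$. Both are contradictions.
\end{proof}

\begin{prop}\label{prop:Pm}
Isospectral pentagons in the second row of \eqref{eq:table} are isometric.
\end{prop}

\begin{proof}
Order the orthogeodesics by size, breaking ties by the order $(0,0)<(0,a)\leq(0,b)<(a,b)$ of caps.

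\emph{Step 1: the first orthogeodesics have the same size and cap.} They have the same size and type. Suppose that they are $\T$-axes $x$, and that the cap $(0,t)$ in $X$ precedes the cap in $X'$. Then $X$ has a $\G$-axis with $\cosh^2h=x^2+t^2$.

If the cap in $X'$ is $(0,b)$, then $X'$ has no $\G$-axis so short. So there is a trade, and $X'=\st2223m$ with $u=v$. But then \eqref{eq:cross} shows that the orthogeodesic with cap $(0,a)$ is shorter than that with cap $(0,b)$, a contradiction.

If the cap in $X'$ is $(a,b)$, then $(u^2-1)(v^2-1)=x^2$ gives $x^2-1\leq x$. Each of the other $\T$-orthogeodesics $y$ crosses $x$, with fifth $w\in\{u,v\}$. By \eqref{eq:piece} we have $(x^2-1)(y^2-1)\geq w^2+wy$, so
\[ y^2\geq 2x+1>\max(x^2+1,x+2). \]
Again $X'$ has no $\G$-axis so short, so there is a trade at $u=v$, where $u^2=x+1$. Since $x$ is the only shorter axis, the $\G$-axis of $X$ involved is the cap glide. Thus $x^2+t^2=x+1$ and $x\leq\frac32$. The trade also gives $X$ a $\T$-orthogeodesic equal to $u$. It does not cross $x$, because $(x^2-1)(u^2-1)<u^2$. Its cap glide therefore has $\cosh^2h=x^2+a^2+b^2$. All axes of $X'$ other than $x,u,v$ are longer than this, a contradiction.

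\emph{Step 2: the second orthogeodesics.} Discarding the first cap, we see that these agree in size and type. If the first two both have type $\M$, they determine their fifth, and \eqref{eq:all} applies. If both have type $\T$, Lemmas \ref{lem:TT} and \ref{lem:double} apply. So let them be $u$ of type $\M$ and $x$ of type $\T$, in some order.

The caps of $x$ agree if $x$ comes first. If $u$ comes first, no trade is possible up to the first $\G$-axis, so the cap $(0,a)$ is detected by its glide. Suppose that the caps are $(0,b)$ in $X$ and $(a,b)$ in $X'$. Since $v\geq x$ in $X'$, we have $(x^2-1)(u^2-1)\leq x^2$. By \eqref{eq:cross}, $x$ is then disjoint from $u$ in $X$ too. Apply Lemma \ref{lem:piece}(a) to the pieces with corners $u,0,a,b$. The exceptional case does not occur, because in $X'$ the diagonal $x$ has the pairing of least value. So Lemma \ref{lem:single} applies.

By \eqref{eq:all}, we may now assume that $x$ has cap $(0,t)$ in both. Note that:
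\begin{itemize}
\item[$(\dagger)$] if two isospectral pentagons share an $\M$-orthogeodesic and an orthogeodesic with cap $(0,t)$, and these cross in both or in neither, then the pentagons are isometric.
\end{itemize}
Indeed they differ by at most a flip; in the crossing case, \eqref{eq:cross} determines the fifth.

\emph{Step 3: $x$ crosses $u$ in $X$ but not in $X'$.} Let $\{t,t'\}=\{a,b\}$. Let $f$ be the fifth of $x,u$ in $X$. Let $e$ be the orthogeodesic of $X'$ that crosses $u$ and is disjoint from $x$. Both have cap $(0,t')$, both are $\geq x$, and
\[ (x^2-1)(u^2-1)=f^2+2tfu+t^2,\qquad (e^2-1)(u^2-1)=x^2+2t'xu+t'^2. \]
Hence $u^2>2$ and $t\leq t'$. If $t=t'$, then $f=x$ and $(\dagger)$ applies. So assume $t=a<b=t'$.

Discard $u$ and the cap of $x$, and let $y\leq e$ be the shortest remaining $\T$-orthogeodesic in either pentagon. All corner glides have $\cosh^2h>y^2+1$, because $u^2+x^2+b^2+2bux>e^2+1$. At most one $\M$-orthogeodesic remains, so there is no trade up to the first remaining $\G$-axis. Thus $y$ occurs in both pentagons; choose it with the earliest cap. These caps agree. For otherwise the earlier one would have a glide shorter than all remaining $\G$-axes of the other pentagon. (A pentagon with a cap $(a,b)$ has no cap $(0,a)$ left.)

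If the cap is $(a,b)$, use \eqref{eq:all}. If it is $(0,a)$, then $x,y$ are the diagonals of a piece with corners $w,0,a,0$. Equation \eqref{eq:piece} determines $w$, and Lemma \ref{lem:single} applies. If it is $(0,b)$, then $y$ is disjoint from $x$ in $X$, so Lemma \ref{lem:double} applies when $y=e$. When $y<e$, it is disjoint from $u$ in $X'$. It is also disjoint from $u$ in $X$, since by \eqref{eq:cross} an orthogeodesic with cap $(0,b)$ crossing $u$ is at least $e$. So $(\dagger)$ applies.
\end{proof}

\section{Rigidity: discs with cone points}

\subsection*{The orbifolds $2\st qrs$}

Here $\Pi$ is a hexagon with sides $1,2,3,1',2',3'$, symmetric under a half-turn $P$. Let $\{i,j,k\}=\{1,2,3\}$, and let $c_k$ be the cosine at the corner of $X$ between sides $i$ and $j$. The perpendicular from the centre to side $k$ is a $\G$-axis of weight $1$, the \defi{height} $\alpha_k=\sinh h$. The orthogeodesic $x_k$ of side $k$ has cap $(c_i,c_j)$. Let $w_k$ be the half-trace of the translation $r_ir_jP$. Computing inner products,
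\begin{equation}\label{eq:xw}
x_k=2\alpha_i\alpha_j-c_k,\qquad w_k^2=1+\alpha_i^2+\alpha_j^2+c_kx_k.
\end{equation}
The even and odd parts of \eqref{eq:trace} give
\begin{equation}\label{eq:LQ}
4\cosh(L/2)\prod\sin(\theta_j/2)=\sum w_k,\qquad 4\sinh(L/2)\prod\sin(\theta_j/2)=R+\sum\alpha_k,
\end{equation}
where $R=2\alpha_1\alpha_2\alpha_3-\sum c_k\alpha_k$. The Gram determinant of three sides and the centre vanishes, so
\begin{equation}\label{eq:R}
R^2=\sum\alpha_k^2+2\sum c_k\alpha_i\alpha_j+1-\sum c_k^2+2c_1c_2c_3.
\end{equation}
Let $x_0$ be the least value of $\cosh h$ over the axes not of type $\G$.

\begin{lem}\label{lem:Q}
\begin{enumerate}
\item[(a)] An axis other than a height lies in a cap, or has $\cosh h\geq w_k$ for some $k$, or has $\sinh h>x_k$ for some $k$. We have $x_0=\min_k\min(x_k,w_k)$, and every $\G$-axis with $\cosh h\leq x_0$ is a height.
\item[(b)] $(x_i^2-1)(x_j^2-1)\geq(1+2\alpha_k^2)^2+c_1^2+c_2^2+c_3^2$. So at most one orthogeodesic is as short as the least height.
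\item[(c)] If at most one height has $\cosh h\leq x_0$, we can label the sides so that $x_0=x_3$ and $\alpha_1$ is the least height. If there is no such height, then $x_3$ is the unique shortest axis, and the shortest axes outside its cap are heights.
\end{enumerate}
\end{lem}

\begin{proof}
A path with holonomy $P$ is a height or meets two different sides $i,j$ of $X$, and then $\cosh h\geq w_k$. A path with holonomy $1$ that is not in a cap meets three nonconsecutive sides, and then \eqref{eq:triple} gives $\sinh h>x_k$ for some $k$. The axis of $r_ir_jP$ is not of type $\G$, because the translations along a $\G$-axis have holonomy $1$. This proves (a). Part (b) is \eqref{eq:piece} for the four sides from $k$ to $k'$.

In (c), each $w_k$ is longer than two heights, so $x_0=x_3=x$, say, with $\alpha_1\leq\alpha_2$. Suppose $\alpha_3\leq\alpha_1$. Then $\alpha_1^2>x^2-1$, so $2(x^2-1)<x+1$ and $x<\frac32$. Also $x_1\leq2\alpha_1\alpha_2<\frac52$ and $x_1\leq2\alpha_2^2$. Now (b) gives $x^2-1\geq(x_1+1)/(x_1-1)>\frac73$, a contradiction. The last assertion follows from (a), (b) and $\alpha_1^2<x_3$.
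\end{proof}

We first dispose of the right-angled case, together with $3\st222$.

\begin{lem}\label{lem:p222}
Isospectral orbifolds $p\st222$ are isometric.
\end{lem}

\begin{proof}
The three side lengths $\ell_i$ determine the orbifold. Taking the trace of the holonomy around the mirror gives
\begin{equation}\label{eq:p222}
\cosh(L/2)-\sum_i\cosh(L/2-\ell_i)=2\sqrt2\cos(\pi/p).
\end{equation}
By Lemma \ref{lem:trade}(c) and the uniqueness of binary expansions, two different triples of lengths must have the form $h,h,2k$ and $k,k,2h$. For these, the left side is $2\sinh h\sinh k$ minus $2\cosh k$ or $2\cosh h$ respectively. So $h=k$.
\end{proof}

\begin{prop}\label{prop:Q}
Isospectral orbifolds $2\st qrs$ from \eqref{eq:table} are isometric.
\end{prop}

\begin{proof}
We may assume that some $c_k$ is nonzero, so at most one orthogeodesic has type $\M$. There is no trade at all unless $X=2\st22n$ with $n$ even. In that case the other two chains are longer than $\T$-orthogeodesics. So in all cases $x_0=x_0'$, and the axes with $\cosh h\leq x_0$ agree in size and type.

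\emph{Flips.} Put $\xi=R+\alpha_3$. By \eqref{eq:LQ}, it is determined by $L,\alpha_1,\alpha_2$. The flip along $x_3$ exchanges $c_1,c_2$ and replaces $\alpha_3$ by $\alpha_3^*$, where
\begin{equation}\label{eq:xi}
(x_3+1)\alpha_3=\xi+c_1\alpha_1+c_2\alpha_2,\qquad (x_3+1)\alpha_3^*=\xi+c_2\alpha_1+c_1\alpha_2.
\end{equation}
It is an isometry if $c_1=c_2$ or $\alpha_1=\alpha_2$. Otherwise we may assume $c_1<c_2$ and $\alpha_1<\alpha_2$. Then $\alpha_3>\alpha_3^*$. Using $x_3+1>2\alpha_1\alpha_2$ and $2\alpha_2\alpha_3^*>1$, we also get $x_2<\min(x_1^*,x_2^*)$. But the shortest axes crossing $x_3$ are among $\alpha_3,x_1,x_2$, and must agree in size and type. So isospectral orbifolds that differ by a flip are isometric.

\emph{Case 1: at least two heights have $\cosh h\leq x_0$.} Then $X,X'$ share their two least heights $\alpha_1\leq\alpha_2$, and so share $\xi$. If $c_3=c_3'$, they differ by at most a flip. Otherwise let $c$ be the remaining cosine, and put
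\[ E=2\alpha_1\alpha_2+1,\qquad D=\alpha_2-\alpha_1,\qquad V=\xi+(c_1+c_2+c_3-E)\alpha_2. \]
Then \eqref{eq:xi} says $(x_3+1)(\alpha_3-\alpha_2)=V-c_1D$; in particular $V\geq0$. By \eqref{eq:R} and \eqref{eq:xi}, the numbers
\[ (x_3+1)(\alpha_3\alpha_3^*-\alpha_1\alpha_2)\quad\text{and}\quad(x_3+1)(\alpha_3+\alpha_3^*-\alpha_1-\alpha_2) \]
are the same for $X$ and $X'$. Hence so is
\[ (x_3+1)(\alpha_3-\alpha_2)(\alpha_3^*-\alpha_2)=\frac{(V-c_1D)(V-c_2D)}{E-c_3}. \]
This equality factors as $(V-cD)(c_3-c_3')\bigl(V+D(E-c_3-c_3')\bigr)=0$, so $V=cD$. Thus, once flipped so that $c_1=c_1'=c$, both orbifolds have third height $\alpha_2$ and are isometric. If $\alpha_3$ or $\alpha_3'$ equals $\alpha_2$, then $X,X'$ differ by at most a flip.

Otherwise $c>c_3,c_3'$, so $c=\cos(\pi/m)>\frac12$. We may assume that the cosines are $(\frac12,c,0)$ in $X$ and $(0,c,\frac12)$ in $X'$. Then
\[ \alpha_3=\alpha_2+(c-\tfrac12)D/E<\alpha_2+cD/(E-\tfrac12)=\alpha_3'. \]
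Since $2\alpha_1D<E$, it follows from \eqref{eq:xw} that $x_2$ is less than every $x_k'$, and $w_3$ is less than every $w_k'$. This contradicts $x_0=x_0'$.

\emph{Case 2: at most one height has $\cosh h\leq x_0$.} Label both orbifolds as in Lemma \ref{lem:Q}(c), and put $x=x_3=x_3'$. Cutting along $\alpha_1$ gives a piece with perimeter $L$, diagonals $x,x_2$ and corners $c_1,c_2,c_3,d$, where $d=1+2\alpha_1^2$.

Suppose that $\alpha_1=\alpha_1'$. By Lemma \ref{lem:piece}(a), we need only consider the exceptional case. There $b=\cos(\pi/m)>\frac12$, and the cosines may be taken to be $(\frac12,0,b)$ in $X$ and $(b,0,\frac12)$ in $X'$. We have
\[ x_2=x+\frac{d-b}{2(x+1)}<x_2',\qquad d\leq1+2\alpha_1\alpha_2'=x+\tfrac32. \]
Hence $x_2<x+\frac12$, and \eqref{eq:xw} gives $\alpha_3<\alpha_2',\alpha_3'$. The proof of Lemma \ref{lem:piece} produced a piece with both diagonals equal to $x$. So $(x^2-1)^2>\frac74$ and $x>1.52$, whence $x_1'>2(x^2-1)-b>x$. Now $X$ has, besides $\alpha_1$, a $\G$-axis with $\sinh^2h=\min(\alpha_3^2,x^2-\frac34)$. By Lemma \ref{lem:Q}(a), $X'$ has none so short besides $\alpha_1$. This is a contradiction.

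Suppose that $\alpha_1\neq\alpha_1'$. Then both heights are longer than $x$, and by Lemma \ref{lem:Q}(c) the caps of $x$ differ. So we are in the second row of \eqref{eq:table}; say $c_3>c_3'$. The cap glide of $X$ is the shorter one. Comparing the shortest $\G$-axes gives $\alpha_1'<\alpha_1$. Let $Y$ be the piece obtained from that of $X$ by replacing $d$ with $d'=1+2\alpha_1'^2$ and keeping $x$. By \eqref{eq:trace}, the length $\ell$ of the three sides outside the cap $(c_1,c_2)$ satisfies
\[ \sqrt{(1-c_3)(x-1)}\,\cosh(\ell/2)=\frac{x+c_3+d-1}{2\alpha_1}=\alpha_1+\frac{x+c_3}{2\alpha_1}. \]
This decreases in $\alpha_1$ in the range $\alpha_1\leq\alpha_2$, so the perimeter of $Y$ exceeds $L$. But $d'>x^2-1$, so by Lemma \ref{lem:piece}(b) it is less than $L'$. This contradicts $L=L'$.
\end{proof}

\begin{prop}\label{prop:PQ}
An orbifold $X=2\st qrs$ from \eqref{eq:table} is not isospectral to a pentagon $X'$.
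\end{prop}

\begin{proof}
Suppose first that a height is a shortest axis of $X$. The shortest axes of $X'$ are orthogeodesics, so there is a trade at this size. Thus $X$ has a $\T$-orthogeodesic $x=x_3$ of this size, and $X'$ has two $\M$-orthogeodesics equal to $x$. By \eqref{eq:xw}, $2(x^2-1)\leq x+c_3$, so $x<\frac32$. The two do not cross, as their fifth would be $x^2-1<x$. So $X'=\st2222n$ and $c_3=0$, whence $x^2<2$. The cap glide of $X$ has $x^2<\cosh^2h<x^2+1$. But $X'$ has no axis in this range: its corner glides have $\cosh^2h\geq2x^2$, and its other orthogeodesics $y$ satisfy $y^2-1\geq x^2/(x^2-1)>x^2$.

So $x=x_3$ is the unique shortest axis of $X$, and $X'$ has a unique shortest axis of the same size and type. If their caps agree, discard them. The shortest remaining axes all have type $\G$ in $X$, and none has type $\G$ in $X'$. This contradicts Lemma \ref{lem:trade}(b).

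So the caps differ, and we are in the second row of \eqref{eq:table}. After $x$, the next axes of $X$ all have type $\G$, so there is no trade up to that size. In $X'$ the next axis is therefore the cap glide of $x$. It must match $\alpha_1$ and be shorter than the cap glide of $X$. Hence the cap in $X'$ is $(0,t)$, with $\alpha_1^2=x^2-1+t^2$, and $c_3\in\{0,\frac12\}$. We have $2\alpha_1^2\leq x+c_3$. If $t>\frac12$, then $c_3=0$ and $t^2\geq\frac12$, which is impossible. So $t=\frac12$, $\alpha_1>\frac12$ and $x^2<1.65$.

Now $X$ has a second $\G$-axis with $\sinh h<x$: the height $\alpha_2=x/(2\alpha_1)$ if $c_3=0$, and the cap glide if $c_3=\frac12$. By Lemma \ref{lem:Q}(b), $x_1^2-1$ and $x_2^2-1$ exceed $x^2$. So by Lemma \ref{lem:Q}(a), $x$ is the only axis not of type $\G$ up to the size of the second $\G$-axis. The same is then true of $X'$, whose second $\G$-axis must lie in the cap of $x$. This contradicts Lemma \ref{lem:cap}.
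\end{proof}

\subsection*{The orbifolds $22\st n$}

Put $\theta=\pi/n$. The two cone points are joined by a $\T$-axis of size $\tau$, which is determined by $L$ through \eqref{eq:mono}. The polygon $\Pi$ is an infinite strip, and the perpendiculars from cone points to its sides are $\G$-axes, the heights
\[ \beta_k=\sinh e\cosh(s+k\tau),\qquad k\in\Z. \]
Here $s\in[0,\tau/2]$ is the remaining modulus. The two least heights are $\beta_0\leq\beta_{-1}$.

\begin{prop}\label{prop:R}
An orbifold isospectral to $X=22\st n$ is isometric to it.
\end{prop}

\begin{proof}
Any two sides on opposite edges of the strip are exchanged by a half-turn, so their distance is twice a height. Hence the shortest axis crossing $\tau$ is $\beta_0$. The other axes do not depend on $s$, so $s$ is determined among the orbifolds $22\st n$.

Every axis other than $\beta_0$ is at least as long as $\tau$ or $\beta_{-1}$, with equality only for $\tau$ or a height. This is clear if the holonomy is a translation. If it is a half-turn, an axis that is not a height meets two sides giving different $\beta_k$. If it is trivial, the path meets two nonadjacent sides on one edge, which are at least $2\tau$ apart, or two opposite pairs giving different $\beta_k$.

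Let $X'$ be a pentagon with least size $h_0$, and let $\ell,\ell'$ be the sides at its corner $\theta$. The opposite side has
\[ 1<\sinh\ell\sinh\ell'-\cos\theta\cosh\ell\cosh\ell'\leq2\sin^2(\theta/2)\cosh^2\bigl((\ell+\ell')/2\bigr)-1 \]
as the $\cosh$ of its length. Since $L\geq\ell+\ell'+3h_0$, equation \eqref{eq:mono} gives $\tau>h_0$. So the shortest axes of $X$ all have type $\G$, contrary to Lemma \ref{lem:trade}(b).

Let $X'=2\st22n$, with least heights $\alpha_1\leq\alpha_2$, and put $w^2=1+\alpha_1^2+\alpha_2^2$. By \eqref{eq:mono} and \eqref{eq:LQ}, $\cosh\tau=\frac12\sum w_k\geq\frac32w$. So two axes are shorter than $\tau$, and hence $\beta_{-1}$ is shorter than $\tau$. Up to its size $X$ has only $\G$-axes, and so the same holds for $X'$. Therefore $\{\beta_0,\beta_{-1}\}=\{\alpha_1,\alpha_2\}$, and $2\alpha_1\alpha_2\geq x_3>\sqrt{1+\alpha_2^2}\geq w/\sqrt2$. Eliminating $s$ gives
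\[ \cosh\tau=\frac{\alpha_1^2+\alpha_2^2+\cos^2(\theta/2)}{2\alpha_1\alpha_2}<\sqrt2\,w, \]
a contradiction.
\end{proof}

\subsection*{The orbifolds $3\st222$ and $23\st2$}

For $3\st222$, the polygon $\Pi$ is a right-angled $9$-gon. The cosine of side $i$ with its rotated copy is $y_i=\sinh\ell_j\sinh\ell_k$. By \eqref{eq:loop}, there is a $\G$-axis of weight $2$ with $\sinh^2h=\frac12y_i-\frac14$. Let $y=\min y_i$, and let $\alpha$ be the corresponding $\G$-axis.

The perpendiculars from the centre to two sides three or four steps apart make an angle of at least $2\pi/3$, so the cosine of such sides is at least $y$. Hence every axis other than the three sides satisfies one of two conditions:
\begin{itemize}
\item the holonomy is nontrivial and $\sinh h\geq\alpha$;
\item the holonomy is trivial and $\cosh h\geq y$, with $\sinh h>y$ if the type is $\G$.
\end{itemize}
In particular, $\alpha$ is a shortest $\G$-axis.

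For $23\st2$, let $\gamma$ be the geodesic of length $2\tau$ enclosing both cone points, so that $\sqrt2\cosh\tau=\cosh(L/2)$. Put $S=1/\sinh\tau$. The distances $e$ and $k$ from $\gamma$ to the mirror and to the point of order $2$ satisfy $\sinh e=S/\sqrt2$ and $\sinh k=S/2$. The remaining modulus is the offset $s\in[0,\tau]$ between the feet of these perpendiculars.

A shortest path from the point of order $2$ to the mirror is simple and crosses $\gamma$ once. It is a $\G$-axis $\beta$ of weight $1$, unique if $s<\tau$. The loop around the point of order $3$ with one bounce is a $\G$-axis $\beta'$ of weight $2$. The formula for the distance from a point to a line gives
\begin{equation}\label{eq:V}
\beta\cosh\tau=\kappa_0+\kappa_1\cosh s,\qquad \beta'=\kappa_0+\kappa_1\frac{\cosh(\tau-s)}{\cosh\tau}\leq\kappa_0+\frac{\kappa_1}{\cosh s},
\end{equation}
where $\kappa_0=\frac12\coth\tau\cosh e$ and $\kappa_1=\frac1{\sqrt2}\coth\tau\cosh k$. If $\cosh\tau>4.39$, then $\kappa_0<0.53$ and $\kappa_1<0.74$.

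\begin{prop}\label{prop:UV}
An orbifold isospectral to $3\st222$ or to $23\st2$ is isometric to it.
\end{prop}

\begin{proof}
\emph{Two orbifolds $23\st2$.} They have the same $\tau$, and there is no trade. Discard the axes that do not cross $\gamma$. A remaining $\G$-axis of weight $1$ runs to the mirror from the point of order $2$ or from the corner. In the first case $\sinh h\geq\beta$. In the second it meets the two sides at the corner, and also a side in another boundary component of $\Pi$. So $\sinh h>\cosh2e=1+S^2$ by \eqref{eq:triple}. On the other hand, the inequality of arithmetic and geometric means gives
\[ \beta\leq\tfrac12S\sqrt{1+S^2/2}+\tfrac1{\sqrt2}\sqrt{(1+S^2/4)(1+S^2)}<1+S^2. \]
Since $\beta$ increases with $s$, for $s<s'$ the number of remaining $\G$-axes with $\sinh h=\beta(s)$ is odd in one orbifold and even in the other. So $s=s'$.

\emph{The orbifold $2\st233$.} By \eqref{eq:xw}, $w_k^2\geq(1+c_k)(1+x_k)$, and by Lemma \ref{lem:Q}(b) two of the $x_k$ exceed $\sqrt2$. Hence
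\begin{equation}\label{eq:five}
\cosh(L/2)/\sqrt2=w_1+w_2+w_3>5.
\end{equation}
For a pentagon with $m=3$, the area is $5\pi/6$, so the isoperimetric inequality gives $L>6.3$. Thus $\cosh(L/2)/\sqrt2>5$ there too.

\emph{$23\st2$ against $2\st233$ or a pentagon $X'$.} We have $\cosh\tau>5$. Call a $\G$-axis \emph{short} if $\sinh h\leq0.85$. There is no trade in this range, since by Lemma \ref{lem:trade}(c) all chains have length at least $L/4$, and $L>5$. By Lemmas \ref{lem:cap} and \ref{lem:Q}, a short axis of $X'$ is a height, or the glide of a cap $(0,\frac12)$ with $x<1.22$.

There are at most two short axes in $X'$. In a pentagon, the caps concerned are disjoint by \eqref{eq:piece}. In $2\st233$, two short heights give an $x_k\leq1.445$ with cap $(\frac12,\frac12)$, and by Lemma \ref{lem:Q}(b) only one orthogeodesic is so small.

Moreover, each short axis has $\sinh h\cosh\tau>2.4$. For a cap glide this holds because $\sinh h>\frac12$. For a height, say $\alpha_1$, Lemma \ref{lem:Q}(b) gives $x_2x_3\geq2$, and so
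\[ \alpha_1\sum w_k>\alpha_1\Bigl(\alpha_2+\alpha_3+\sqrt{\alpha_2^2+\alpha_3^2}\Bigr)\geq\Bigl(1+\frac1{\sqrt2}\Bigr)\frac{x_2+x_3}{2}\geq1+\sqrt2. \]
Now \eqref{eq:V} shows that $\beta$ is short. So $\beta\cosh\tau>2.4$ and $\cosh s>2.5$, and then $\beta'$ is short as well. These have total weight $3$, a contradiction.

\emph{$3\st222$ against $2\st233$ or $23\st2$.} These have a single chain, so by Lemma \ref{lem:trade}(c) the sides of $3\st222$ are $h,h,2h$. Then \eqref{eq:p222} gives $\cosh h=\frac12\bigl(1+\sqrt{5+2\sqrt2}\bigr)=1.89\ldots$, and $\cosh(L/2)/\sqrt2=4.39\ldots$. This rules out $2\st233$ by \eqref{eq:five}. Also $y=\sinh^2h>2.6$, so every axis of $3\st222$ has $\sinh$ of its size greater than $1$. But in $23\st2$, equation \eqref{eq:V} gives $\beta<0.87$.

\emph{$3\st222$ against a pentagon.} Let $g$ be the least size of a $\G$-axis of the pentagon. It has a $\T$-orthogeodesic $x$ shorter than $g$ with $\sinh^2g\geq x^2-\frac34$. If $\sinh g\leq\alpha$, then $3\st222$ also has a $\T$-axis $x$, so $x\geq y$. But then $\alpha^2\leq\frac12x-\frac14<x^2-\frac34$, which is absurd. So $\alpha<\sinh g$, and there is a trade at $\alpha$ with $k\geq2$. This requires four chains, and the pentagon has three.

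Two orbifolds $3\st222$ were compared in Lemma \ref{lem:p222}.
\end{proof}

\begin{proof}[Proof of Theorem A]
A pair of area $\pi$ was given in Section \ref{sec:ex}. Let $X,X'$ be isospectral of area less than $\pi$. If they are orientable, then either they have three cone points and are determined by their signature, or Proposition \ref{prop:sphere} applies. If they are nonorientable, then either Proposition \ref{prop:four} applies, or they lie in the same row of \eqref{eq:table}, with the same $n$ or $m$. Propositions \ref{prop:Pn}, \ref{prop:Pm}, \ref{prop:Q}, \ref{prop:PQ}, \ref{prop:R} and \ref{prop:UV} cover all such pairs. In every case $X$ and $X'$ are isometric.
\end{proof}

\end{document}
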